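\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\simast}{\stackrel{\ast}{\sim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Asymmetric truncated Toeplitz operators and equivalence after extension: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of C\^amara and Partington states that an asymmetric truncated Toeplitz operator in $H^p$, $1<p<\infty$, is equivalent after extension to a Toeplitz operator with a triangular $2\times2$ symbol. It is shown here that one row operation and one column operation suffice to prove it. The argument needs no intermediate extension and no relation between the two inner functions, and it applies equally to matrix-valued symbols.
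\end{abstract}

\noindent{\bf Keywords:} Truncated Toeplitz operator, block Toeplitz operator, model space, equivalence after extension.

\noindent{\bf MSC:} 47B35, 30H10.

\section{Introduction}\label{sec:1}

Truncated Toeplitz operators, whose systematic study goes back to Sarason~\cite{Sarason}, include both Toeplitz matrices and convolution operators on a bounded interval. Their asymmetric versions (ATTO), which act between two model spaces, were introduced by C\^amara and Partington~\cite{CP17}. An effective way to decide whether such an operator is invertible or Fredholm is to replace it by a block Toeplitz operator, for which factorisation methods are available; see \cite{CP16} and the survey \cite{CP26}.

Let $1<p<\infty$, and let $H_p^\pm\subset L_p=L_p(\RR)$ be the Hardy spaces of the upper and lower half-planes. An inner function $\theta\in H_\infty^+$ determines the \emph{model space}
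\[
K_\theta=H_p^+\cap\theta H_p^-
\]
and the projection $P_\theta$ of $L_p$ onto $K_\theta$ along $H_p^-\oplus\theta H_p^+$. Given a second inner function $\alpha$ and $g\in L_\infty$, the ATTO with symbol $g$ is
\[
A_g^{\alpha,\theta}:K_\theta\to K_\alpha,\qquad A_g^{\alpha,\theta}k=P_\alpha(gk).
\]
The main theorem of \cite{CP17} (Theorem 6.6) says that $A_g^{\alpha,\theta}$ is equivalent after extension to the Toeplitz operator on $(H_p^+)^2$ with symbol
\begin{equation}\label{eq:G}
G=\begin{pmatrix}\bar\theta&0\\ g&\alpha\end{pmatrix}.
\end{equation}

The proof in \cite{CP17} passes through the intermediate operator $P_\alpha gP_\theta+Q_\theta$, where $Q_\theta$ projects onto $\theta H_p^+$. This operator is extended in turn, the extension is written as a product of four operator matrices, and three lemmas show that three of the factors are invertible. O'Loughlin~\cite{OL} adapts the same factorisation to matrix-valued symbols, and the same two-stage route is outlined in the 2026 survey \cite[Sec.~3]{CP26}. The argument of \cite{CP17} also uses the relation $Q_\theta P_\alpha=0$, which comes from the standing assumption there that $\alpha$ divides $\theta$, although the theorem is stated for arbitrary pairs in \cite{CP26,CKLP}.

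Here we start from the block Toeplitz operator instead. Its diagonal entries can be used to cancel everything in the lower left entry except $A_g^{\alpha,\theta}$, and what remains is already the required direct sum. The whole computation is the identity \eqref{eq:split} below.

No novelty is claimed for the technique, which is block Gaussian elimination; in finite dimensions it underlies the null-space method for saddle point systems \cite{BGL}. Triangular operator matrices also occur among the factors in \cite{CP17}. For convolution operators on an interval, which correspond to exponential inner functions, the reduction to the half-line is older than \cite{CP17}: see Kuijper~\cite{Kuijper} and Castro and Speck~\cite{CS}.

Section~\ref{sec:2} contains the one fact about model spaces that is needed, and the theorem is proved in Section~\ref{sec:3}. In Section~\ref{sec:4} we read off kernels and inverses, and Section~\ref{sec:5} deals with matrix-valued and unbounded symbols.

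\section{Model spaces and projections}\label{sec:2}

By the theorem of M.~Riesz, $L_p=H_p^+\oplus H_p^-$, with bounded projections $P^\pm$. We identify a function with the operator of multiplication by it. The Toeplitz operator with symbol $g$ is $T_g=P^+g|_{H_p^+}$, and $P^+$ is applied componentwise when the symbol is a matrix.

If $\theta$ is inner, then $\theta H_p^+\subset H_p^+$ and $\bar\theta H_p^-\subset H_p^-$. The standard decomposition $L_p=H_p^-\oplus K_\theta\oplus\theta H_p^+$ will be used in the form
\begin{equation}\label{eq:P}
P^+f=P_\theta f+\theta P^+(\bar\theta f)\qquad(f\in L_p).
\end{equation}
For completeness, here is the verification. Put $x=P^+(\bar\theta f)$ and $k=P^+f-\theta x$. Then $k\in H_p^+$ and $\bar\theta k=P^-(\bar\theta f)-\bar\theta P^-f\in H_p^-$, so $f=P^-f+k+\theta x$ with $k\in K_\theta$. The decomposition is unique, since its first term is recovered by applying $P^-$, and $x$ by applying $P^+\bar\theta$.

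In particular,
\begin{equation}\label{eq:iso}
(k,x)\mapsto k+\theta x\quad\text{is an isomorphism of $K_\theta\oplus H_p^+$ onto $H_p^+$,}
\end{equation}
with bounded inverse $u\mapsto(P_\theta u,T_{\bar\theta}u)$.

\section{Equivalence after extension of ATTO and block Toeplitz operators}\label{sec:3}

\begin{defn}[\cite{BT}]\label{def:eae}
Two bounded Banach space operators $T$ and $S$ are \emph{equivalent after extension}, written $T\simast S$, if
\[
T\oplus I_{X_0}=E\,(S\oplus I_{Y_0})\,F
\]
for some Banach spaces $X_0,Y_0$, which may be $\{0\}$, and some isomorphisms $E,F$.
\end{defn}

\begin{thm}\label{thm:main}
Let $1<p<\infty$, let $\alpha$ and $\theta$ be any inner functions, and let $g\in L_\infty$. Then $A_g^{\alpha,\theta}\simast T_G$, where $G$ is given by \eqref{eq:G}. One may take $X_0=(H_p^+)^2$ and $Y_0=\{0\}$.
\end{thm}

\begin{proof}
For $u\in H_p^+$, apply \eqref{eq:P} first to $gu$ with the inner function $\alpha$, and then to $u$ with the inner function $\theta$. This gives
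\begin{equation}\label{eq:split}
T_gu=P_\alpha gu+T_\alpha T_{\bar\alpha g}u
=P_\alpha gP_\theta u+P_\alpha g\theta\,T_{\bar\theta}u+T_\alpha T_{\bar\alpha g}u .
\end{equation}
The last two terms are removed by a row operation and a column operation:
\begin{equation}\label{eq:LDR}
T_G=\begin{pmatrix}T_{\bar\theta}&0\\ T_g&T_\alpha\end{pmatrix}
=\underbrace{\begin{pmatrix}I&0\\ P_\alpha g\theta&I\end{pmatrix}}_{L}\,
\underbrace{\begin{pmatrix}T_{\bar\theta}&0\\ P_\alpha gP_\theta&T_\alpha\end{pmatrix}}_{D}\,
\underbrace{\begin{pmatrix}I&0\\ T_{\bar\alpha g}&I\end{pmatrix}}_{R}.
\end{equation}
The operators $L$ and $R$ on $(H_p^+)^2$ are inverted by changing the sign of the off-diagonal entry. For $k\in K_\theta$ and $x,y\in H_p^+$ we have
\[
D(k+\theta x,\;y)=(x,\;A_g^{\alpha,\theta}k+\alpha y).
\]
That is, $DU=V(A_g^{\alpha,\theta}\oplus I_{(H_p^+)^2})$, where
\begin{align*}
U&:K_\theta\oplus(H_p^+)^2\to(H_p^+)^2,& U(k,x,y)&=(k+\theta x,\;y),\\
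V&:K_\alpha\oplus(H_p^+)^2\to(H_p^+)^2,& V(h,x,y)&=(x,\;h+\alpha y)
\end{align*}
are isomorphisms by \eqref{eq:iso}. Hence $A_g^{\alpha,\theta}\oplus I_{(H_p^+)^2}=E\,T_G\,F$, with $E=(LV)^{-1}$ and $F=R^{-1}U$.
\end{proof}

The subspaces $K_\alpha$ and $\theta H_p^+$ are never added to one another in this proof: the domain is split using $\theta$ alone, and the codomain using $\alpha$ alone. This is why no divisibility assumption is needed.

\section{Kernels and inverses}\label{sec:4}

The isomorphisms just obtained are given by
\begin{align*}
E(f_1,f_2)&=\big(P_\alpha(f_2-g\theta f_1),\;f_1,\;T_{\bar\alpha}f_2\big),\\
F^{-1}(u,v)&=\big(P_\theta u,\;T_{\bar\theta}u,\;v+T_{\bar\alpha g}u\big).
\end{align*}
Therefore $T_G(u,v)=(f_1,f_2)$ holds precisely when, for some $k\in K_\theta$,
\begin{equation}\label{eq:solve}
A_g^{\alpha,\theta}k=P_\alpha(f_2-g\theta f_1),\qquad
u=k+\theta f_1,\qquad
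v=P^+\bar\alpha(f_2-gu).
\end{equation}
This recovers the description of the kernel in \cite[Sec.~7]{CP17}, together with a formula for the inverse.

\begin{cor}
(i) The map $k\mapsto(k,-T_{\bar\alpha g}k)$ is an isomorphism of $\ker A_g^{\alpha,\theta}$ onto $\ker T_G$.

(ii) $A_g^{\alpha,\theta}$ is invertible if and only if $T_G$ is, and then $(A_g^{\alpha,\theta})^{-1}h$ is the first component of $T_G^{-1}(0,h)$ for each $h\in K_\alpha$.
\end{cor}

\begin{proof}
The two operators are simultaneously invertible by Theorem~\ref{thm:main}. For the remaining assertions take $(f_1,f_2)=(0,0)$ and $(f_1,f_2)=(0,h)$ in \eqref{eq:solve}.
\end{proof}

\section{Matrix-valued and unbounded symbols}\label{sec:5}

In this section we work either on the line or on the unit circle, where $H_p^-=\overline{zH_p^+}$. A square matrix $\theta$ with entries in $H_\infty^+$ is \emph{inner} if it is unitary almost everywhere. If it has size $n$, we put $K_\theta^p=(H_p^+)^n\cap\theta(H_p^-)^n$.

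\begin{thm}\label{thm:matrix}
Let $\theta$ and $\alpha$ be inner matrices of sizes $n$ and $m$. Let $g\in L_s^{m\times n}$, where $1<p,q<\infty$, $1<s\le\infty$ and $1/q=1/p+1/s$. Then $P_\alpha g:K_\theta^p\to K_\alpha^q$ is equivalent after extension to the operator
\[
(u,v)\mapsto\big(P^+\theta^*u,\;P^+(gu+\alpha v)\big)
\]
on $(H_p^+)^n\oplus(H_q^+)^m$.
\end{thm}

\begin{proof}
No two factors were interchanged in Section~\ref{sec:2} or in the proof of Theorem~\ref{thm:main}. Both therefore remain valid with $\theta^*,\alpha^*$ in place of $\bar\theta,\bar\alpha$, using the exponent $p$ for the decomposition associated with $\theta$ and the exponent $q$ for that associated with $\alpha$. By H\"older's inequality, each lower left entry in \eqref{eq:LDR} is bounded from $(H_p^+)^n$ to $(H_q^+)^m$. The extension space is $X_0=(H_p^+)^n\oplus(H_q^+)^m$.
\end{proof}

On the circle, the case $\alpha=\theta$, $p=2$ is O'Loughlin's theorem \cite[Thm.~4.3]{OL}.

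\begin{thebibliography}{99}

\bibitem{BT}
H.~Bart and V.~\`E.~Tsekanovski\u\i, Matricial coupling and equivalence after extension. In \emph{Operator Theory and Complex Analysis}, Oper. Theory Adv. Appl. 59, Birkh\"auser, Basel, 1992, 143--160.

\bibitem{BGL}
M.~Benzi, G.~H.~Golub and J.~Liesen, Numerical solution of saddle point problems. \emph{Acta Numer.} 14 (2005), 1--137.

\bibitem{CKLP}
M.~C.~C\^amara, K.~Kli\'s-Garlicka, B.~{\L}anucha and M.~Ptak, Invertibility, Fredholmness and kernels of dual truncated Toeplitz operators. arXiv:1912.13266.

\bibitem{CP16}
M.~C.~C\^amara and J.~R.~Partington, Spectral properties of truncated Toeplitz operators by equivalence after extension. \emph{J. Math. Anal. Appl.} 433 (2016), 762--784.

\bibitem{CP17}
M.~C.~C\^amara and J.~R.~Partington, Asymmetric truncated Toeplitz operators and Toeplitz operators with matrix symbol. \emph{J. Operator Theory} 77 (2017), 455--479. Numbering follows arXiv:1504.06446.

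\bibitem{CP26}
M.~C.~C\^amara and J.~R.~Partington, Equivalence after extension for general Toeplitz operators. arXiv:2608.08196 (2026).

\bibitem{CS}
L.~P.~Castro and F.-O.~Speck, Relations between convolution type operators on intervals and on the half-line. \emph{Integral Equations Operator Theory} 37 (2000), 169--207.

\bibitem{Kuijper}
A.~B.~Kuijper, A note on first kind convolution equations on a finite interval. \emph{Integral Equations Operator Theory} 14 (1991), 146--152.

\bibitem{OL}
R.~O'Loughlin, Matrix-valued truncated Toeplitz operators: unbounded symbols, kernels and equivalence after extension. \emph{Integral Equations Operator Theory} 94 (2022), article 5. Numbering follows arXiv:2012.00654.

\bibitem{Sarason}
D.~Sarason, Algebraic properties of truncated Toeplitz operators. \emph{Oper. Matrices} 1 (2007), 491--526.

\end{thebibliography}

\end{document}
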